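# Adiabatic Decoupling for All Times and Long-Time Entanglement: Coupled Quasiparticle-Oscillator System

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-site quasiparticle coupled to an oscillator (the quantum Rabi model) is studied for small adiabatic parameter $r$ and arbitrary coupling. For a factorized coherent state centred away from the origin, the occupations of the two Born-Oppenheimer surfaces are proved to stay constant up to $O(r^{1/2})$ for all times. No values of $r$ are excluded, and the exponent is optimal. The proof counts resonances between the two ladders of levels by the determinant method of Bombieri and Pila. It leads to a closed formula for the long-time Bloch radius, with bounds on the error and the relaxation time. This radius ranges over the whole unit interval on regular orbits of the mixed quantum-classical description, and it tends to one at the hyperbolic point. In the adiabatic limit, strong entanglement is therefore not a signature of chaos.

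## I. Introduction

A system with a fast and a slow part can be treated by quantizing both parts, or by keeping the slow part classical. Comparing the two treatments at long times raises two questions. The first is how long the Born-Oppenheimer separation survives in the fully quantized system. The second is what determines the entanglement between the parts, which the mixed description omits.

Schanz and Esser [1] made this comparison numerically for a dimer coupled to a vibration. They saw wave packets spread along a separatrix, and they found much stronger long-time entanglement for states prepared in the chaotic region of the mixed description. Entanglement is still used as a diagnostic of chaos in this model [2,3], and equilibration of the spin has been observed numerically [4]. Li et al. [5] argue instead that for a large frequency ratio the motion is confined to single adiabatic branches, so that scrambling does not imply chaos. Semiclassical averages on the lower branch appear in [6], and a stabilization of the spin at the saddle in [7]. For the kicked top, the link between entanglement and chaos was questioned in [8].

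Rigorous adiabatic theory bounds the leakage between surfaces by $O(r^\infty)(1+|t|)$ [9], and gives exponential accuracy on bounded intervals of the slow time [10]. Such estimates do not control infinite-time averages. The obstacle is that approximate eigenstates need not be close to true ones [11]: whenever levels of the two surfaces nearly coincide, an arbitrarily weak coupling mixes them. In related problems this is avoided by discarding exceptional values of a parameter [12].

Here we show that, for every small $r$, a coherent state meets only a bounded number of such coincidences. This gives a Born-Oppenheimer theorem with no restriction on time and with optimal error. From it we derive the long-time entanglement. The counting adapts the method of Bombieri and Pila [13] for lattice points on transcendental curves.

Section II defines the model. Section III treats the adiabatic reference oscillators and the mixed dynamics. Section IV contains the quantum results, Theorems 1–3, and the comparison of the two descriptions.

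## II. The Model

We use the dimensionless Hamiltonian of [1], with the oscillator coordinate rescaled as $q=rQ$:

$$H=\tfrac12(P^2+q^2)+\tfrac12(-\sigma_x+\kappa q\,\sigma_z),\qquad P=-ir\,\partial_q,\qquad \kappa=\sqrt{2p}.\tag{1}$$

The coupling $p>0$ is fixed. The ratio $r$ of oscillator frequency to level splitting is small and plays the role of Planck's constant. The state is $\Psi(t)=e^{-iHt}\Psi_0$, and the oscillator moves on the slow time $\tau=rt$.

The second term of (1) equals $\frac12 w\,\mathbf n\cdot\boldsymbol\sigma$, where

$$w(q)=\sqrt{1+\kappa^2q^2},\qquad \mathbf n(q)=(-1,0,\kappa q)/w(q).$$

The adiabatic projectors and reference Hamiltonians are

$$\Pi_\pm=\tfrac12(1\pm\mathbf n\cdot\boldsymbol\sigma),\qquad h_\pm=\tfrac12(P^2+q^2)\pm\tfrac12w .$$

The initial state is $\Psi_0=\Phi\otimes g$. Here $\Phi$ is a spinor with Bloch vector $\mathbf b_0$, and

$$g(q)=(\pi r)^{-1/4}e^{-(q-q_0)^2/2r+iP_0q/r}$$

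is the coherent state at $X_0=(q_0,P_0)$. These data define two occupations and two energies,

$$a_\pm=\tfrac12\big(1\pm\mathbf n(q_0)\cdot\mathbf b_0\big),\qquad E_\pm=h_\pm(X_0).\tag{2}$$

We write $\mathbf b(t)=(x,y,z)=\langle\Psi(t),\boldsymbol\sigma\Psi(t)\rangle$ and $R=|\mathbf b|$. The reduced density matrix has eigenvalues $(1\pm R)/2$. Thus $R=1$ means a product state and $R=0$ maximal entanglement.

Throughout, $r$ is sufficiently small. The positive constants $c,C$ do not depend on $r$ or $t$, and $O(r^\infty)$ means $O(r^M)$ for every $M$.

## III. Mixed Quantum-Classical Description

### A. Integrable approximations

The only critical value of $h_+$ is $1/2$. Those of $h_-$ are $-1/2$ and, for $p>1$, the minimum $-(p^2+1)/4p$. For $p>1$ the level $h_-=-1/2$ is a separatrix, and the orbits below it are *trapped* in one well. All other periodic orbits are symmetric under $q\to-q$.

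Let $J_\pm(E)=(2\pi)^{-1}\oint P\,dq$ be the action and $T_\pm=2\pi J_\pm'$ the period in $\tau$. With $w$ as integration variable,

$$|P|=\frac{\sqrt{A^2-(w\pm p)^2}}{\kappa},\qquad |dq|=\frac{G(w)\,|dw|}{\kappa},\tag{3}$$

where $A^2=p^2+1+4pE$ and $G(w)=w/\sqrt{w^2-1}$.

**Lemma 1.** *$T_\pm'(E)\ne0$ at every noncritical energy.*

*Proof.* A symmetric orbit with turning point $q_1$ has

$$T_\pm=4\int_0^{\pi/2}\Big[1\pm\frac{\kappa^2}{w(q_1)+w(q_1\sin\vartheta)}\Big]^{-1/2}d\vartheta .\tag{4}$$

Since $dq_1/dE>0$, this gives $T_+'>0>T_-'$. For a trapped orbit, (3) gives $T_-=\int_0^{2\pi}G(p+A\cos\vartheta)\,d\vartheta$. Its derivative in $A$ is positive because $G$ is strictly convex. ∎

Both (4) and $E$ are analytic in $q_1^2$. Hence $J_\pm$ are analytic on $[1/2,\infty)$, including the endpoint.

**Lemma 2.** *No nonzero polynomial vanishes on an arc of the curve $\gamma(E)=(J_+(E),J_-(E))$, $E\ge1/2$.*

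*Proof.* By analyticity, a polynomial relation would persist as $E\to\infty$. Put $s=\pm p$, $v=w+s$ and $\mu(v)=A-\sqrt{\max(A^2-v^2,0)}$, so that $0\le\mu\le v^2/A$. By (3),

$$\pi pJ_\pm=\int_1^\infty G(w)\,[A-\mu(v)]\,dw .$$

With $G$ replaced by 1, the integral is $\pi A^2/4-(1+s)A+O(1/A)$. The remainder $G-1$ has integral 1 and equals $\frac1{2v^2}+\frac s{v^3}+O(v^{-4})$ for large $v$. For fixed $v_0>0$,

$$\int_{v_0}^\infty\frac{\mu\,dv}{v^2}=\frac\pi2+O(1/A),\qquad \int_{v_0}^\infty\frac{\mu\,dv}{v^3}=\frac{\ln A}{2A}+O(1/A).$$

Bounded $v$ and the $O(v^{-4})$ term contribute $O(1/A)$ to $\int(G-1)\mu\,dw$. Therefore

$$J_\pm=\frac{A^2-1}{4p}\mp\frac1\pi\Big(A+\frac{\ln A}{2A}\Big)+O(1/A).$$

It follows that

$$Y:=2p(J_++J_-)=A^2+O(1),\qquad Z:=\tfrac{\pi^2}4(J_--J_+)^2-Y=\ln A+O(1).$$

If $J_+$ and $J_-$ were algebraically dependent, so would be $Y$ and $Z$. We would have $\sum_{j\le k}F_j(Z)Y^j=0$ with polynomials $F_j$ and $F_k\neq0$. Dividing by $Y^k$ gives $F_k(Z)\to0$ as $Z\to\infty$, which is impossible. ∎

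### B. Dynamical properties

The mixed equations of motion of [1] read

$$\dot q=rP,\qquad \dot P=-r(q+\kappa z/2),\qquad \dot{\mathbf b}=w\,\mathbf n\times\mathbf b,\qquad|\mathbf b|=1.\tag{5}$$

For the later comparison we need the following instance of Arnold's theorem on perpetual adiabatic invariance [14]. Only the check of the twist condition is specific to this model.

**Proposition 1.** *In every bounded open region of phase space, the fraction of initial conditions for which (5) is quasiperiodic tends to 1 as $r\to0$.*

*Proof.* Let $I=\mathbf n\cdot\mathbf b/2$, and let $\varphi$ be the azimuth of $\mathbf b$ about $\mathbf n$. On compact subsets of $|I|<1/2$, averaging over $\varphi$ [14] gives a canonical transformation within $O(r)$ of the identity. It removes $\varphi$ from the Hamiltonian up to $O(r^M)$, for any chosen $M$. The leading term is $\frac12(P^2+q^2)+Iw$.

Let $\Theta(I,E)=\oint w\,d\tau$ along a periodic orbit of this leading term. Consider the return map to the right turning point at energy $E$, on the annulus $I=I_0+r\xi$, $|\xi|\le1$. It is exact symplectic, and for large $M$ it has the form

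$$(\xi,\varphi)\mapsto\big(\xi,\ \varphi+\mathrm{const}+\xi\,\partial_I\Theta(I_0,E)\big)+O(r)$$

in any prescribed $C^k$ norm. If $\partial_I\Theta\ne0$, the twist theorem with its measure estimate [15] shows that invariant circles with quasiperiodic motion fill all but a fraction $o(1)$ of the annulus. This is locally uniform in $(I_0,E)$.

It remains to show that $\partial_I\Theta\ne0$ almost everywhere. The function $\Theta$ is analytic on the connected family of symmetric orbits, and on that of trapped orbits in either well. On the first family,

$$\partial_I\Theta=-\partial_E\oint w^2d\tau=-2\pi\kappa^2\quad\text{at }I=0.$$

On the second, $\Theta$ diverges as $I$ approaches its separatrix value at fixed $E$. So $\partial_I\Theta$ vanishes identically on neither. Summing over annuli and integrating over $E$ completes the proof. ∎

## IV. Quantum Evolution

### A. Adiabatic basis

Let $\mathrm{Op}$ denote Weyl quantization. We use Egorov's theorem and the standard calculus for symbols varying on scales $r^\delta$ with $\delta<1/2$ [16]. Fix an energy $E_*$ above all energies of interest. There are $O(1/r)$ levels below it. Two known results are needed.

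**(A) Decoupling to all orders** [9]. There are a unitary $W$ and self-adjoint operators $K_\pm=\mathrm{Op}(h_\pm+r^2k_\pm)$ with the following property. Put $\tilde H=W^*HW$ and $K=K_+\oplus K_-$. Then $\tilde H-K$ is $O(r^\infty)$ on states microlocalized in $\{h_-\le E_*\}$. These states include the eigenvectors of either operator below $E_*$. The symbols $k_\pm$ are bounded with all derivatives and have expansions in powers of $r$.

For (1) the construction is as follows. Write $\mathbf n=(\sin\theta,0,\cos\theta)$ and $W_0=e^{-i\theta(q)\sigma_y/2}$. The symbol of $W_0^*HW_0$ is

$$\mathrm{diag}(h_+,h_-)-\tfrac r2\theta'P\sigma_y+\tfrac{r^2}8\theta'^2,\qquad\theta'=\kappa/w^2 .$$

Take $W=W_0e^{i\mathrm{Op}(s)}$, with $s\sim\sum_{j\ge1}r^js_j$ Hermitian, off-diagonal and compactly supported. At order $r^j$ the new term is $\frac i2w[\sigma_z,s_j]$. Since $w\ge1$, it can cancel the off-diagonal part on any given disc. In particular $W=W_0+O(r)$. Hence $W^*\Pi_\pm W=\pi_\pm+O(r)$, where $\pi_\pm$ project on the two components.

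**(B) Bohr-Sommerfeld rule to all orders** [17]. On a compact interval of noncritical energies with connected level curves, the eigenvalues $\lambda_m^\pm$ of $K_\pm$ are simple and are given by

$$J_\pm(\lambda^\pm_m;r)=r(m+\tfrac12)+O(r^\infty).\tag{6}$$

Here $J_\pm(\cdot\,;r)=J_\pm+O(r^2)$, together with all derivatives. The rule remains valid down to a nondegenerate minimum, so for $K_+$ it holds on $[1/2,E_*]$.

We denote the normalized eigenvectors by $\psi_m^\pm$. The spacing in each ladder is of order $r$, and $\lambda_0^+\ge\frac12+cr$.

**Lemma 3.** *Fix $N$. Suppose an interval below $E_*-1$ contains one or two eigenvalues of $K$, counted with multiplicity, and is at distance at least $r^N$ from the others. Then $\tilde H$ has equally many eigenvalues within $r^N/2$ of the interval, and the two spectral subspaces agree up to $O(r^\infty)$.*

*Proof.* By (A) and the spectral theorem, each eigenvector in either subspace lies within $O(r^\infty)$ of the other subspace. The dimensions are therefore equal. ∎

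A single isolated level $(\lambda,\psi)$ thus corresponds to an exact eigenvalue $\tilde\lambda=\lambda+O(r^\infty)$, and

$$e^{-i\tilde Ht}\psi=e^{-i\tilde\lambda t}\psi+O(r^\infty)\quad\text{uniformly for }t\in\mathbb R.\tag{7}$$

We also need the distribution of a coherent state over a ladder (compare [18]). Fix $0<\varepsilon<1/4$ and put $\eta=r^{1/2-\varepsilon}$.

**Lemma 4.** *The levels of $K_\pm$ with $|\lambda-E_\pm|>\eta$ carry weight $O(r^\infty)$ in $g$. If $X_0$ is not a critical point of $h_\pm$, each level carries weight at most $C\sqrt r$. Both bounds are locally uniform in $X_0$.*

*Proof.* The first claim follows from $\|(K_\pm-E_\pm)^jg\|=O(r^{j/2})$ for all $j$.

For the second, choose a real $f\in C_c^\infty$ with $\{h_\pm,f\}(X_0)\ne0$. Let $f_\tau$ be its value along the orbit of $X_0$, and put $F=\mathrm{Op}(f)$ and $g_\tau=e^{-iK_\pm\tau/r}g$. For small fixed $\tau_0$ and $|\tau|\le\tau_0$, Egorov's theorem gives $\|(F-f_\tau)^jg_\tau\|\le Cr^{j/2}$ for $j=1,2$. Insert

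$$(f_\tau-f_0)^2=[(F-f_0)-(F-f_\tau)]^2$$

between $g$ and $g_\tau$. This yields $|\langle g,g_\tau\rangle|\le Cr/\tau^2$.

Now take a Schwartz function $\chi\ge0$ with $\chi(0)=1$ and Fourier transform supported in $[-\tau_0,\tau_0]$. The weight of a level $\lambda$ is at most

$$\Big\langle g,\chi\Big(\frac{K_\pm-\lambda}r\Big)g\Big\rangle\le C\int\min(1,r/\tau^2)\,d\tau\le C\sqrt r .\qquad∎$$

### B. Resonances between the ladders

Call $\lambda_m^+$ and $\lambda_{m'}^-$ *resonant* if $|\lambda_m^+-\lambda_{m'}^-|\le r^N$.

**Theorem 1.** *For every $\nu>0$ there are integers $N$ and $k$ such that, for all small $r$, each subinterval of $[1/2,E_*]$ of length $r^\nu$ contains at most $k$ resonant levels of $K_+$.*

*Proof.* Choose $d$ so large that $D=(d+1)(d+2)/2$ satisfies $\nu(D-1)/2>d$. Consider polynomials $F$ in two variables, of degree at most $d$, whose coefficient vector has norm 1. By Lemma 2, the analytic function $F\circ\gamma$ has a nonzero derivative of some order at each point. By compactness there are $k$ and $c$ such that

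$$\max_{0\le i\le k}|(F\circ\gamma)^{(i)}(E)|\ge2c\tag{8}$$

for all such $F$ and all $E\in[1/2,E_*]$. Set $N=\max(dD,k)+1$.

Let $\lambda_1,\lambda_2,\dots$ be the resonant upper levels in an interval of length $r^\nu$. Put $\gamma_r=(J_+(\cdot\,;r),J_-(\cdot\,;r))$. By (6),

$$\gamma_r(\lambda_j)=\xi_j+O(r^N),\qquad\xi_j\in(r/2)\,\mathbb Z^2 .$$

Take any $D$ of these points, and form the determinant $\Delta=\det(\xi_j^\alpha)$ of the $D$ monomials with $|\alpha|\le d$. It is an integer multiple of $(r/2)^{\sum|\alpha|}$. So either $\Delta=0$ or $|\Delta|\ge(r/2)^{dD}$.

On the other hand, $\det(\gamma_r(\lambda_j)^\alpha)$ is the Vandermonde determinant of the $\lambda_j$ times a determinant of divided differences, which is bounded. Hence

$$|\Delta|\le Cr^{\nu D(D-1)/2}+Cr^N=o(r^{dD}),$$

and $\Delta=0$.

The matrix $(\xi_j^\alpha)$ formed from all the points therefore has rank less than $D$. So a single normalized polynomial $F$ vanishes at every $\xi_j$, and $f=F\circ\gamma_r$ satisfies $f(\lambda_j)=O(r^N)$.

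The interval shrinks as $r\to0$, and $\gamma_r\to\gamma$ with all derivatives. By (8), some derivative $f^{(i)}$ with $i\le k$ has modulus at least $c$ on the whole interval. Suppose there were $k+1$ resonant levels. The divided difference of $f$ at $i+1$ of them equals a value of $f^{(i)}/i!$. It is also $O(r^{N-i})$, because distinct levels are separated by at least a constant times $r$. Since $N>k$, this is a contradiction. ∎

In particular, all but $O(r^{-\nu})$ of the eigenstates of $H$ in a bounded energy range lie within $O(r)$ of one adiabatic subspace. From now on we take $\nu=1/4$ and the corresponding $N$.

### C. Occupations of the adiabatic surfaces

**Theorem 2.** *Let $X_0$ range over a compact subset of $\mathbb R^2\setminus\{0\}$, and let $\Phi$ be arbitrary. For all small $r$,*

$$\sup_{t\in\mathbb R}\big|\langle\Psi(t),\Pi_\pm\Psi(t)\rangle-a_\pm\big|\le C\sqrt r .\tag{9}$$

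*The order is optimal: along a sequence $r\to0$ there are initial states, with $X_0$ in a fixed such set, for which the left side is at least $c\sqrt r$.*

*Proof of the bound.* Since $g$ has width $\sqrt r$,

$$W^*\Psi_0=u_++u_-+O(\sqrt r).$$

Here $u_\pm$ is a multiple of $g$ in the component $\pm$, with $\|u_\pm\|^2=a_\pm$.

First let $E_-\ge0$. Expand $u_\pm$ over the levels with $|\lambda_m^\pm-E_\pm|\le\eta$. Let $v_\pm=\sum c_m^\pm\psi_m^\pm$ be the nonresonant part, and let $\rho$ be the sum of the two resonant parts. By Theorem 1, $\rho$ contains a bounded number of levels. By Lemma 4, $\|\rho\|^2\le C\sqrt r$. Applying (7) to the $O(1/r)$ nonresonant terms gives, for all $t$,

$$v_\pm(t):=e^{-i\tilde Ht}v_\pm=\sum_mc_m^\pm e^{-i\tilde\lambda_m^\pm t}\psi_m^\pm+O(r^\infty).\tag{10}$$

In particular $\pi_\mp v_\pm(t)=O(r^\infty)$.

If $E_-<0$, treat $u_+$ in the same way, and let $\rho$ be its resonant part. Put $v_-=\Lambda u_-$, where $\Lambda$ is the spectral projector of $\tilde H$ for $(-\infty,1/4]$. Lemma 4 and (A) give $v_-=u_-+O(r^\infty)$. Since $K_+\ge1/2$, (A) also gives $\pi_+\Lambda=O(r^\infty)$. So again $\pi_+v_-(t)=O(r^\infty)$ for all $t$.

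In both cases $\rho(t)=e^{-i\tilde Ht}\rho$ stays orthogonal to $v_+(t)$, by unitarity. The terms linear in $\rho$ therefore drop out, and

$$\langle\Pi_+\rangle=\|v_+\|^2+\langle\rho(t),\pi_+\rho(t)\rangle+O(\sqrt r)=a_++O(\sqrt r).$$

*Proof of optimality.* Fix a compact interval in $(1/2,\infty)$. By Lemma 2, $J_-/J_+$ is not constant on it. For large $m$, parametrize $r$ by $E$ in this interval through $r=J_+(E)/(m+\frac12)$. Then (6) gives $\lambda_m^+=E+O(r^2)$ and

$$J_-(\lambda_m^+)-J_-(\lambda_{m'}^-)=r\Big[(m+\tfrac12)\frac{J_-(E)}{J_+(E)}-(m'+\tfrac12)\Big]+O(r^2).$$

Fix a small $s>0$. Choose $m'$ with $m'-m$ odd, and a subinterval on which the bracket passes between $-s$ and $s$ without leaving $[-s,s]$. There the two levels exchange their order and stay at distance $cr$ from all others. Lemma 3 supplies a pair of exact eigenvalues.

The parity $\sigma_x\otimes(q\to-q)$ commutes with $H$. Up to $O(r)$, the vector $W\psi_m^\pm$ is the product of an adiabatic spinor and the $m$-th eigenfunction of $\mathrm{Op}(h_\pm)$. This product has parity $\mp(-1)^m$. Both exact eigenvalues therefore belong to the same parity sector. In the oscillator basis, each sector is a Jacobi matrix with nonzero off-diagonal entries. Its eigenvalues are simple, and its eigenvectors depend continuously on $r$.

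In the lower eigenvector of the pair, $\langle\Pi_+\rangle$ is near 1 at one end of the subinterval and near 0 at the other. Choose $r$ where it equals $1/2$. At the time $t=\pi/(\text{splitting})$, the evolution exchanges $W\psi_m^+$ and $W\psi_{m'}^-$, up to phases and $O(r)$. For an initial state with $a_+=1$ this gives

$$\|\Pi_-\Psi(t)\|\ge|\langle\psi_m^+,g\rangle|-C\sqrt r .$$

It remains to choose $X_0$. The Husimi density $|\langle\psi_m^+,g\rangle|^2/2\pi r$ has integral 1 over $X_0$. The mean of $(h_+-\lambda_m^+)^2$ in this density is $O(r)$, since anti-Wick and Weyl expectations differ by $O(r)$. Half of the mass therefore lies in a strip of area $O(\sqrt r)$ around the orbit. At some point of this strip $|\langle\psi_m^+,g\rangle|^2\ge c\sqrt r$, which proves the claim. ∎

The construction also shows that (9) cannot hold for arbitrary initial states, since $W\psi_m^+$ changes surface almost completely.

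### D. The Bloch radius

Let $\langle\cdot\rangle_\pm$ be the time average over the orbit of $h_\pm$ through $X_0$. Define

$$\mathbf b_\infty=a_+\langle\mathbf n\rangle_+-a_-\langle\mathbf n\rangle_-,\qquad R_\infty=|\mathbf b_\infty| .\tag{11}$$

Then $y_\infty=0$, and by (3)

$$x_\infty=a_-\langle w^{-1}\rangle_--a_+\langle w^{-1}\rangle_+,\qquad\langle w^{-1}\rangle_\pm=\frac{\int dw/\sqrt{D_\pm}}{\int w\,dw/\sqrt{D_\pm}},\tag{12}$$

$$D_\pm=(w^2-1)\,[\,p^2+1+4pE_\pm-(w\pm p)^2\,].$$

These complete elliptic integrals run over $w>1$, $D_\pm>0$. If the lower orbit is symmetric, $z_\infty=0$. If it is trapped, $z_\infty=-2\pi a_-\,\mathrm{sgn}(q_0)/T_-(E_-)$.

For a time window of length $L$, write $\|F\|_L^2=L^{-1}\int_{t_0}^{t_0+L}|F|^2dt$.

**Theorem 3.** *Let $E_->-1/2$ and $\varepsilon>0$. For all small $r$, all $t_0$ and all $L$,*

$$\|\mathbf b-\mathbf b_\infty\|_L^2\le C\Big(r^{1/2-\varepsilon}+\frac1{L\,r^{3/2}}\Big).\tag{13}$$

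*For a trapped periodic lower orbit the same bound holds on windows within $|t|\le r^{-M}$, for any fixed $M$.*

Thus $R(t)$ is close to $R_\infty$ at most times in every admissible window with $L\gg r^{-3/2}$. The time average of any entanglement measure that is continuous in $R$ converges to its value at $R_\infty$.

The proof uses an estimate of matrix elements within one ladder, whose sign we suppress. Let $r^{1/4}\le\ell\le1$. Say that a real symbol $f$ has *width* $\ell$ if $\partial^\alpha f=O(\ell^{-|\alpha|})$ and $f$ is supported in a bounded number of discs of radius $O(\ell)$ in a fixed bounded region.

**Lemma 5.** *On a compact interval of noncritical energies as in (B), the elements $f_{mm'}=\langle\psi_m,\mathrm{Op}(f)\psi_{m'}\rangle$ of a symbol of width $\ell$ satisfy*

$$f_{mm}=\bar f(\lambda_m)+O(r),\qquad|f_{m+j,m}|\le\frac{C\ell}{1+\ell^2j^2}.$$

*Here $\bar f(\lambda)$ is the time average over the orbit $h=\lambda$.*

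*Proof.* Integrate $f-\bar f$ along the orbit $h=\lambda_m$. On a fixed disc containing the orbit, this gives

$$f-\bar f=\{h,f_1\}+(h-\lambda_m)f_2,$$

where $f_1$ and $\ell f_2$ have compact support and obey the same derivative bounds as $f$. Up to $O(r^2\ell^{-3})$, the two terms quantize to $(i/r)[K,\mathrm{Op}f_1]$ and to the symmetrized product of $K-\lambda_m$ with $\mathrm{Op}f_2$. Both have zero expectation in $\psi_m$. This proves the first formula.

Let $\beta$ have width $\ell$ and equal 1 near the support of $f$. An orbit spends a time $O(\ell)$ in the support of $\beta$, so the first formula gives $\|\mathrm{Op}(\beta)\psi_m\|^2\le C\ell$. Since $\mathrm{Op}f=\mathrm{Op}\beta\,\mathrm{Op}f\,\mathrm{Op}\beta+O(r^\infty)$, we get $|f_{mm'}|\le C\ell$.

The operator $(\ell/r)^2[K,[K,\mathrm{Op}f]]$ also has a symbol of width $\ell$, up to $O(r^\infty)$. Apply the last bound to it and use $|\lambda_{m+j}-\lambda_m|\ge c|j|r$. This gives the decay in $j$. ∎

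*Proof of Theorem 3.* For $E_->-1/2$ the expansion (10) holds by the same argument as before. By Lemma 4, $|c_m^\pm|^2\le C\sqrt r$. With $S_i=W_0^*\sigma_iW_0$ and $v=v_++v_-$,

$$b_i(t)=\langle v(t),S_iv(t)\rangle+O(r^{1/4})\tag{14}$$

for all $t$. The diagonal entries of $S_i$ are $\pm n_i(q)$. All entries may be cut off outside a large disc in phase space, at a cost $O(r^\infty)$.

*Terms within one ladder.* For $f$ of width $\ell$, and up to $O(r^\infty)$,

$$\langle v_\pm(t),\mathrm{Op}(f)v_\pm(t)\rangle=\sum_j\sum_m\bar c_{m+j}c_mf_{m+j,m}\,e^{i(\tilde\lambda_{m+j}-\tilde\lambda_m)t}.$$

By Lemma 1, the energy has a nonzero second derivative with respect to the action. By (6), the frequencies belonging to a fixed $j\ne0$ are therefore at least $cr^2$ apart.

For real frequencies $\omega_m$ at least $\omega_*$ apart, the Montgomery-Vaughan inequality [19] states

$$\Big\|\sum d_me^{i\omega_mt}\Big\|_L^2\le\Big(1+\frac{2\pi}{L\omega_*}\Big)\sum|d_m|^2 .$$

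Here $\sum_m|c_{m+j}c_m|^2\le C\sqrt r$, and $\sum_j\ell/(1+\ell^2j^2)\le C$. Summing over $j\ne0$ gives

$$\Big\|\langle v_\pm,\mathrm{Op}(f)v_\pm\rangle-\sum_m|c_m|^2f_{mm}\Big\|_L\le C\delta,\qquad\delta^2=\sqrt r+\frac1{Lr^{3/2}} .\tag{15}$$

Take $f=n_i$ and $\ell=1$. By Lemma 5, the constant term is $a_\pm\langle n_i\rangle_\pm+O(\eta)$. This produces (11).

*Terms between the ladders.* It remains to bound $B(t)=\langle v_+(t),\mathrm{Op}(f)v_-(t)\rangle$, where $f$ is an off-diagonal entry of $S_i$. The two orbits intersect and may be tangent.

Let $\chi_\pm=\chi((h_\pm-E_\pm)/\eta)$, with $\chi\in C_c^\infty$ equal to 1 on $[-2,2]$. Since $r/\eta^2=r^{2\varepsilon}$, the symbol calculus applies. Ellipticity gives $\mathrm{Op}(\chi_\pm)v_\pm(t)=v_\pm(t)+O(r^\infty)$.

On the common support of $\chi_+$ and $\chi_-$, both $h_+-h_-=w$ and $h_++h_-=P^2+q^2$ are within $O(\eta)$ of their values at $X_0$. The same then holds for $q^2$ and $P^2$. So the common support lies within $O(\sqrt\eta)$ of the points $(\pm q_0,\pm P_0)$.

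Let $\beta$ have width $\ell=\sqrt\eta$ and equal 1 near this set. We may insert $\mathrm{Op}\beta$ on both sides of $\mathrm{Op}\chi_+\,\mathrm{Op}f\,\mathrm{Op}\chi_-$, with error $O(r^\infty)$. This yields

$$|B(t)|\le C\sum_\pm\langle v_\pm(t),\mathrm{Op}(\beta^2)v_\pm(t)\rangle+O(r).$$

By (15) and Lemma 5, $\|B\|_L\le C(\sqrt\eta+\delta)$. Together with (14) this proves (13).

*Trapped orbits.* Modify $h_-$ and $K_-$ by filling the well that does not contain $X_0$. Then (B) and Lemmas 4 and 5 apply to the modified operator. Its eigenvectors with energies near $E_-$ are microlocalized in the remaining well, so they solve the eigenvalue equation of $\tilde H$ up to $O(r^\infty)$. Duhamel's formula gives (10) for $|t|\le r^{-M}$, with $\tilde\lambda_m^-$ replaced by the modified eigenvalues. The rest of the proof is unchanged. ∎

### E. The separatrix

**Proposition 2.** *Let $p>1$ and $E_-=-1/2$. Assume $X_0\ne0$ or $a_+=0$, and set $\langle\mathbf n\rangle_-=\mathbf n(0)$ in (11). If $r\to0$ and $Lr^{3/2}\to\infty$, then $\|\mathbf b-\mathbf b_\infty\|_L\to0$ uniformly in $t_0$.*

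*Proof.* Take $v_-=\Lambda u_-$ as in the proof of Theorem 2, and any admissible sequence of windows. Along a subsequence, the window averages of the Wigner function of $v_-(t)$ converge to a positive measure.

We have $\|(K+\frac12)v_-(t)\|=O(\sqrt r)$ for all $t$. So this measure has mass $a_-$ and is supported on the separatrix. It is invariant under the flow of $h_-$, because $rL\to\infty$ and, for $f\in C_c^\infty$,

$$\tfrac d{dt}\langle v_-,\mathrm{Op}(f)v_-\rangle=r\langle v_-,\mathrm{Op}\{h_-,f\}v_-\rangle+O(r^3).$$

The saddle is the only recurrent point of the separatrix, so it carries the whole measure. (For eigenfunctions of scalar operators this concentration is known from [20].)

Hence the window average of $\|\mathrm{Op}(f)v_-(t)\|^2$ tends to zero whenever $f$ vanishes at the saddle. The choice $f=n_i-n_i(0)$ gives the lower diagonal term. A cutoff around the upper orbit, which avoids the saddle when $X_0\neq0$, removes the term between the ladders. The upper diagonal term follows from (15). If $a_+=0$, the last two terms are absent. ∎

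At the hyperbolic point of (5) we have $X_0=0$ and $\mathbf b_0=(1,0,0)$, so $a_+=0$ and $R_\infty=1$. This proves, on all long windows, the stabilization reported in [7].

### F. Comparison with the mixed description

Take $q_0=0$ and $P_0\ne0$. As $a_+$ runs from 0 to 1, $x_\infty$ passes linearly from $\langle w^{-1}\rangle_->0$ to $-\langle w^{-1}\rangle_+$. The last value tends to $-1$ as $P_0\to0$. So $R_\infty$ takes every value in $[0,1)$, and it is continuous on the region $E_->-1/2$. Theorem 3 and Proposition 1 now give the following.

**Corollary.** *For every open interval $U\subset(0,1)$ there is a nonempty open set of initial conditions on which the infinite-time average of $R(t)$ converges, as $r\to0$, to a value in $U$. The fraction of this set on which the mixed dynamics is quasiperiodic tends to 1.*

In particular, entanglement arbitrarily close to maximal occurs on regular orbits.

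Formula (12) also suggests a reading of the three states computed in [1], all with $p=2$ and $P_0=0$. The comparison is only qualitative, since $r=0.1$ there.

- The regular state A has $a_+\approx0.98$, and $w<1.03$ along its upper orbit. Hence $R_\infty>0.9$.
- The chaotic state B has $q_0=-\sqrt2$, $a_+=1/3$ and $E_-=-1/2$. Hence $R_\infty=\frac23-\frac13\langle w^{-1}\rangle_+<5/9$.
- The island state C has $a_-\approx0.98$, but on a wide orbit along which $w$ grows to about 4.9. Thus (12) predicts substantial entanglement without any leakage into a chaotic region.

This is the pattern reported in [1].

## V. Conclusions

1. For coherent states centred away from the origin, the adiabatic occupations are conserved for all times, with optimal error $O(\sqrt r)$. Resonances between the surfaces do occur and can transfer single levels completely. They are rare because the curve formed by the two classical actions is transcendental.

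2. The long-time entanglement is given by (11) and (12). It is fixed by the two occupations and by two integrable orbits. As $r\to0$ it can be nearly maximal where the mixed dynamics is regular, and it vanishes at the hyperbolic point, where the chaos of [1] begins. It therefore cannot serve as a criterion for chaos in this limit.

3. The results concern bounded energies and small $r$, and the constants are not explicit. They do not exclude a correlation between chaos and entanglement at a fixed moderate $r$. No rate of convergence is obtained for the Bloch vector on the separatrix. For trapped orbits the occupations are controlled for all times, but the Bloch vector only up to arbitrary powers of $1/r$, before tunnelling between the wells sets in.
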